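\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}_\infty}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

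\title{Free and factorial algebras of Drinfeld modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all arithmetic groups whose graded algebra of Drinfeld modular forms is a polynomial ring. The function field, the place at infinity and the rank $r\geq 2$ are arbitrary, and the group need not be a congruence subgroup. The algebra turns out to be a polynomial ring as soon as it has unique factorization. For $r\geq 3$ this happens exactly when the coefficient ring is $\Fq[t]$ and the group is conjugate to a member of an explicit family between $\Gamma_1(t)$ and $\GL_r(\Fq[t])$. For $r=2$ there are three more families, one of which contains uncountably many non-congruence subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a global function field of characteristic $p$, with constant field $\Fq$ and genus $g_F$. Fix a place $\infty$ of degree $\delta$, and let $A$ be the ring of functions regular away from $\infty$. For an arithmetic group $\Gamma<\GL_r(F)$, the Drinfeld modular forms of all weights make up a normal graded algebra $M_*(\Gamma)$ of dimension $r$, whose projective spectrum is the Satake compactification of the modular variety. We call this algebra \emph{free} if it is a polynomial ring, and \emph{factorial} if it is a unique factorization domain.

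The problem of describing $M_*(\Gamma)$ by generators and relations was raised by Gekeler in \cite[p.~XIII]{Gek86}, and again for arbitrary $A$ and $r$ in the introduction of \cite{Gek25}. For $A=\Fq[t]$ several of these algebras are known to have no relations. In rank two this was proved by Goss \cite{Gos80} for $\GL_2(A)$, by Gekeler \cite{Gek88} for $\SL_2(A)$, and by Cornelissen \cite{Cor97} for $\Gamma_0(t)$; see \cite{DK23, Fra23} for later work. In arbitrary rank, the algebras for $\GL_r(A)$, $\SL_r(A)$ and $\Gamma_1(t)$ are free by the work of Pink and Schieder \cite{PS14}, Pink \cite{Pin13}, and Basson, Breuer and Pink \cite{BBP18}.

These results treat individual groups. To our knowledge, it has not been determined which groups have a free algebra, even for $A=\Fq[t]$ and $r=2$. In this paper we answer this question for all $A$, $r$ and $\Gamma$.

For $e\mid q-1$ let $\mu_e<\Fq^\times$ be the subgroup of order $e$. Let $\br=(r_1,\dots,r_\ell)$ be a sequence of positive integers with sum $r$, where $\ell\geq 1$. We write $\Gamma_0(\br)$ for the group of matrices in $\GL_r(\Fq[t])$ whose reduction modulo $t$ is block upper triangular with diagonal blocks of sizes $r_1,\dots,r_\ell$. Let $\chi_i:\Gamma_0(\br)\to\Fq^\times$ be the determinant of the $i$-th block. For a sequence $\be=(e_1,\dots,e_\ell)$ of divisors of $q-1$ we put
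$$
\Gamma(\br;\be)=\{\gamma\in\Gamma_0(\br): \chi_i(\gamma)\in\mu_{e_i}\text{ for } 1\leq i\leq \ell\}.
$$

\begin{theorem}[Proposition \ref{prop:base}, Proposition \ref{prop:generators} and Theorem \ref{th:congruence}]\label{mth1}
Let $r\geq 3$ and let $\Gamma<\GL_r(F)$ be an arithmetic group. The following are equivalent.
\begin{enumerate}
\item $M_*(\Gamma)$ is free.
\item $M_*(\Gamma)$ is factorial.
\item There is $t\in A$ such that $A=\Fq[t]$ and $\Gamma$ is conjugate in $\GL_r(F)$ to some $\Gamma(\br;\be)$.
\end{enumerate}
The generators of $M_*(\Gamma(\br;\be))$ have the weights
$$
q^j-1\quad(1\leq i\leq \ell,\ 1\leq j<r_i)\qquad\text{and}\qquad e_i\,\frac{q^{r_i}-1}{q-1}\quad (1\leq i\leq \ell).
$$
\end{theorem}

In rank two there are further groups. For an additive subgroup $\Lambda\subset F$ let $U^+(\Lambda)=\left(\begin{smallmatrix}1&\Lambda\\0&1\end{smallmatrix}\right)$ and $U^-(\Lambda)=\left(\begin{smallmatrix}1&0\\ \Lambda&1\end{smallmatrix}\right)$. We view $\mu_{e_1}\times\mu_{e_2}$ as a group of diagonal matrices.

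\begin{theorem}[proved in \S\ref{sec:ranktwo}]\label{mth2}
Let $\Gamma<\GL_2(F)$ be an arithmetic group, not necessarily a congruence subgroup. Then $M_*(\Gamma)$ is free if and only if it is factorial, and this holds if and only if $\Gamma$ is conjugate in $\GL_2(F)$ to one of the following groups.
\begin{enumerate}
\item[(a)] $A=\Fq[t]$ and $\Gamma=\{\gamma\in\GL_2(A):\det\gamma\in\mu_e\}$. The weights are $q-1$ and $e(q+1)$.
\item[(b)] $A=\Fq[t]$ and $\Gamma=\langle U^+(A),U^-(\Lambda),\mu_{e_1}\times\mu_{e_2}\rangle$, where $\Lambda$ is an additive subgroup with $A=\Fq\oplus\Lambda$ that is stable under $\mu_{e_1}$ and $\mu_{e_2}$. The weights are $e_1$ and $e_2$.
\item[(c)] $(g_F,\delta)=(0,2)$ and $\Gamma=\GL_2(A)$. Both weights are $q-1$.
\item[(d)] $(g_F,\delta)=(0,2)$ and $\Gamma=\langle U^+(\fp^{-1}),U^-(\fp),\mu_{e_1}\times\mu_{e_2}\rangle$, where $\fp\subset A$ is a prime of degree one. The weights are $e_1$ and $e_2$.
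\end{enumerate}
\end{theorem}

The proof begins by factoring the discriminant form into primes, one for each boundary divisor, and comparing weights. For orthogonal modular forms, this device is applied to the Jacobian of the generators, with mirrors in place of boundary divisors, by Wang \cite[Theorem 3.5]{Wan21}, following Vinberg \cite{Vin13}. Here it gives three things. With Gekeler's formula for the orders of the discriminant, it determines $A$. It bounds the widths of all cusps, which restricts the lattices that $\Gamma$ can preserve. Finally, the weight of the discriminant is prime to $p$ while the widths are powers of $p$, so every $\Gamma$-stable lattice has a cusp of width one. The transvections at these cusps generate almost all of the congruence completion of $\Gamma$.

\begin{remark}
The freeness of $M_*(\Gamma(\br;\be))$ is a fairly direct extension of the known cases. The main content of the theorems is that there are no other groups, even under the weaker hypothesis of factoriality. By contrast, the algebras of Siegel modular forms of degree at least three are factorial but not free (see \cite{Fre83, Tsu86}).

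There are uncountably many groups in (b), and only countably many congruence subgroups. If $\Lambda$ is an $\Fq$-subspace, the group is the image of $\Gamma((1,1);\be)$ under one of Reiner's automorphisms of $\GL_2(A)$ \cite{Rei57}. Such automorphisms were used to construct non-congruence subgroups by Mason and Schweizer (see \cite{MS14}).

All our forms have type zero. The algebra of forms of all types for $\Gamma$ is $M_*(\Gamma\cap\SL_r(F))$, so it is covered as well.
\end{remark}

Section \ref{sec:prelim} collects the facts we need about modular forms and identifies the valuations of the boundary divisors. In \S\ref{sec:necessary} we derive the necessary conditions. Congruence subgroups over $\Fq[t]$ are classified in \S\ref{sec:congruence}, which completes the proof of Theorem \ref{mth1}. Rank two is treated in \S\ref{sec:ranktwo}.

\section{Modular forms on Drinfeld's period domains}\label{sec:prelim}

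Throughout, $r\geq 2$. We write $F_\infty$ for the completion of $F$ at $\infty$ and $\CC$ for its completed algebraic closure, with $|a|=\#(A/aA)$ for $0\neq a\in A$. We put $h_A=\#\Pic(A)$. For a discrete subgroup $\Lambda\subset\CC$ let $\exp_\Lambda(z)=z\prod_{0\neq\lambda\in\Lambda}(1-z/\lambda)$.

\subsection{Arithmetic groups and expansions at the boundary}

Elements of $F^r$ are row vectors, on which $\GL_r(F)$ acts from the right. A \emph{lattice} is a finitely generated $A$-submodule $L\subset F^r$ of rank $r$. Its stabilizer is denoted by $\Gamma_L$, and $\Gamma_L(N)$ is the subgroup acting trivially on $N^{-1}L/L$, for a non-zero ideal $N$. A group is \emph{arithmetic} if it has finite index in some $\Gamma_L$, and it is a \emph{congruence subgroup} if it also contains some $\Gamma_L(N)$. For $r\geq 3$ every arithmetic group is a congruence subgroup \cite{BMS67}.

Let $\Psi^r\subset\CC^r$ be the space of columns $\omega$ whose entries are linearly independent over $F_\infty$. We put $(f|\gamma)(\omega)=f(\gamma\omega)$. A \emph{weak modular form} of weight $k$ for $\Gamma$ is a $\Gamma$-invariant holomorphic function on $\Psi^r$ that is homogeneous of degree $-k$.

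For a hyperplane $H\subset F^r$, let $D_H<\GL_r(F)$ be the group fixing $H$ pointwise, and let $T_H=D_H\cap\SL_r(F)$ be its subgroup of transvections. In coordinates with $H=\{x_1=0\}$, the group $D_H$ consists of the matrices $\left(\begin{smallmatrix}a&\lambda\\0&1\end{smallmatrix}\right)$ with $a\in F^\times$ and $\lambda\in F^{r-1}$, and $\Gamma\cap T_H$ corresponds to a subgroup $\Lambda\subset F^{r-1}$. Write $\omega=\binom{\omega_1}{\omega'}$. A weak modular form has an expansion
$$
f(\omega)=\sum_n f_n(\omega')u^n,\qquad u=\exp_{\Lambda\omega'}(\omega_1)^{-1},
$$
whose order $\ord_H^\Gamma(f)$ does not depend on the coordinates \cite{BBP18}. We call $f$ a \emph{modular form} if $\ord_H^\Gamma(f)\geq 0$ for all $H$. Only finitely many $\Gamma$-orbits of hyperplanes occur. The constant term $\Phi_H(f)=f_0$ defines a graded ring homomorphism on $M_*(\Gamma)$, and we denote its kernel by $\fp_H$.

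The index $\varepsilon_H=[\Gamma\cap D_H:\Gamma\cap T_H]$ divides $q-1$. An element of $\Gamma\cap D_H$ with determinant $a$ fixes $\omega'$ and sends $u$ to $a^{-1}u+O(u^2)$. Hence
$$
v_H^\Gamma=\varepsilon_H^{-1}\ord_H^\Gamma
$$
is a valuation on $M_*(\Gamma)$ with integer values. On passing to a subgroup $\Gamma'$ of finite index, $\ord_H$ is multiplied by $[\Gamma\cap T_H:\Gamma'\cap T_H]$. Thus
\begin{equation}\label{eq:index}
v_H^{\Gamma'}(f)=[\Gamma\cap D_H:\Gamma'\cap D_H]\,v_H^\Gamma(f),\qquad f\in M_*(\Gamma).
\end{equation}
If $\Gamma<\Gamma_L$, the \emph{width} of $H$ relative to $L$ is
$$
b_H(L)=[\Gamma_L\cap T_H:\Gamma\cap T_H].
$$
It is a power of $p$.

\subsection{Eisenstein series and discriminant forms}

For $x\in F^r\setminus L$ put $E_{x+L}(\omega)=\exp_{L\omega}(x\omega)^{-1}=\sum_{y\in x+L}(y\omega)^{-1}$. We also put $E_{k,L}(\omega)=\sum_{0\neq y\in L}(y\omega)^{-k}$. For non-constant $a\in A$ define the $\Fq$-linear polynomial $\varphi_a^L$ by $\varphi_a^L(\exp_{L\omega}(z))=\exp_{L\omega}(az)$. Its leading coefficient $\Delta_a^L$ is a modular form of weight $|a|^r-1$ for $\Gamma_L$. It has no zeros on $\Psi^r$ and lies in every $\fp_H$.

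\begin{theorem}[{\cite[Theorem 11.1, \S13 and \S17]{BBP18}, \cite{Pin13}}]\label{th:BBP}
\leavevmode
\begin{enumerate}
\item For a congruence subgroup $\Gamma$, the algebra $M_*(\Gamma)$ is a finitely generated normal domain of dimension $r$, with $M_0(\Gamma)=\CC$.
\item The function $E_{x+L}$ is a modular form of weight one for the stabilizer of $x+L$, and $E_{x+L}|\gamma=E_{x\gamma+L\gamma}$ for $\gamma\in\GL_r(F)$. Its constant term at $H$ is $E_{x+L\cap H}$ if $x\in H$, and is zero if $x\notin H+L$. Moreover $E_{k,L}\in M_k(\Gamma_L)$ and $\Phi_H(E_{k,L})=E_{k,L\cap H}$.
\item If $A=\Fq[t]$, then $M_*(\Gamma_L)$ is freely generated by the $r$ non-constant coefficients of $\varphi_t^L$, which have weights $q-1,q^2-1,\dots,q^r-1$.
\end{enumerate}
\end{theorem}

If $\Gamma'<\Gamma$ is a normal subgroup of finite index, then $M_*(\Gamma)$ is the ring of invariants of $\Gamma/\Gamma'$ in $M_*(\Gamma')$. It follows that for any two congruence subgroups $\Gamma'<\Gamma$ the extension $M_*(\Gamma)\subset M_*(\Gamma')$ is finite, of degree at most $[\Gamma:\Gamma']$.

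Let $\zeta_{\mathfrak c}$ be the partial zeta function of a class $\mathfrak c\in\Pic(A)$, and let $\zeta_A=\sum_{\mathfrak c}\zeta_{\mathfrak c}$.

\begin{theorem}[\cite{Gek25}]\label{th:Gekeler}
The class of $L/(L\cap H)$ identifies the set of $\Gamma_L$-orbits of hyperplanes with $\Pic(A)$. Different orbits give different boundary divisors, that is, different primes $\fp_H$ of $M_*(\Gamma_L)$. If $L/(L\cap H)$ has class $\mathfrak c^{-1}$, then
$$
v_H^{\Gamma_L}(\Delta_a^L)=(1-|a|^r)\,\zeta_{\mathfrak c}(1-r).
$$
\end{theorem}

Let $\mathfrak b$ run through representatives of $\Pic(A)$. Since $\Gamma_{\mathfrak bL}=\Gamma_L$, the product $\Theta=\prod_{\mathfrak b}\Delta_a^{\mathfrak bL}$ is a modular form for $\Gamma_L$. It has weight $h_A(|a|^r-1)$ and no zeros on $\Psi^r$, and
\begin{equation}\label{eq:Theta}
v_H^{\Gamma_L}(\Theta)=(|a|^r-1)\,|\zeta_A(1-r)|\qquad\text{for every }H.
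\end{equation}
In terms of the zeta function of $F$ we have
\begin{equation}\label{eq:zeta}
|\zeta_A(1-r)|=(q^{\delta(r-1)}-1)\,\zeta_F(1-r),\qquad \zeta_F(1-r)=q^{(g_F-1)(2r-1)}\zeta_F(r).
\end{equation}

\subsection{Modular curves}\label{sub:curves}

Let $r=2$ and let $\Gamma<\Gamma_L$ have finite index. We recall the standard description of $M_*(\Gamma)$ from \cite{Gek86}, in a form that does not use the congruence property.

Let $\kappa$ be the number of scalar matrices in $\Gamma$. It divides the weight of every non-zero form. For a point $x$ of $\Omega=\Psi^2/\CC^\times$, let $m_x$ be the order of its stabilizer in $\Gamma$ modulo scalars. This order is prime to $p$. An element of $\Gamma$ stabilizing a line $H$ acts on $F^2/H$ and on $H$ by scalars $a,d\in\Fq^\times$. Let $S_H$ be the group of the resulting pairs $(a,d)$. The characters $a/d$ and $d$ of $S_H$ have orders
$$
m_H=|S_H|/\kappa\qquad\text{and}\qquad s_H=|S_H|/\varepsilon_H.
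$$

The $\Gamma$-orbits of lines are the \emph{cusps}. Near the cusp $H$, the curve $\Gamma\backslash\Omega$ is the quotient of a punctured disc with coordinate $u$ by a cyclic group of order $m_H$. Filling in the cusps gives a smooth proper rigid curve $X_\Gamma$, and the forms of weight $\kappa$ are the sections of a line bundle on it. Both are algebraic by rigid GAGA.

To a meromorphic form $f$ of weight $k$ we attach the $\QQ$-divisor on $X_\Gamma$ with coefficients $\ord_x(f)/m_x$ and $\ord_H^\Gamma(f)/m_H$. Its degree is $k\vol(\Gamma)$, where
\begin{equation}\label{eq:vol}
\vol(\Gamma)=[\Gamma_L:\Fq^\times\Gamma]\cdot|\zeta_A(-1)|,
\end{equation}
as one sees by taking $f=\Theta$. Fix a non-zero meromorphic form $f_*$ of weight $\kappa$, with divisor $D$. Then
\begin{equation}\label{eq:section}
M_*(\Gamma)=\bigoplus_{j\geq 0}H^0(X_\Gamma,\lfloor jD\rfloor)\,f_*^{\,j}.
\end{equation}
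In particular Theorem \ref{th:BBP} (1) holds for $\Gamma$, and the points of $X_\Gamma$ correspond to the homogeneous primes of height one.

Let $z=\omega_1/\omega_2$ and let $\phi$ be a separating function on $X_\Gamma$. Then $d\phi/dz$ is a meromorphic form of weight two, up to a power of the determinant. For $\omega_2=1$ we have $du/dz=-u^2$. Comparing the divisors of $d\phi/dz$ and $d\phi$ gives the genus formula
\begin{equation}\label{eq:genus}
2g(X_\Gamma)-2=2\vol(\Gamma)-\sum_{x\in\Gamma\backslash\Omega}\Bigl(1-\frac1{m_x}\Bigr)-\sum_{\text{cusps }H}\Bigl(1+\frac1{m_H}\Bigr).
\end{equation}

\subsection{The boundary divisors}

\begin{lemma}\label{lem:boundary}
Let $\Gamma<\GL_r(F)$ be arithmetic and $R=M_*(\Gamma)$.
\begin{enumerate}
\item The prime $\fp_H$ has height one, and $v_H^\Gamma$ is its normalized valuation.
\item If a modular form $f\in R$ has no zeros on $\Psi^r$, then every prime of height one containing $f$ is some $\fp_H$.
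\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Gamma<\Gamma_L$ and $H=\{x_1=0\}$, and put $L'=L\cap H$. The image of $\Phi_H$ contains all $E_{k,L'}$. These functions determine the lattice $L'\omega'$, so the image has transcendence degree at least $r-1$. Since $0\neq\Delta_a^L\in\fp_H$, the height is one. As $R$ is normal, $v_H^\Gamma$ is a positive integer multiple of the normalized valuation. We must show that this multiple is one.

Suppose $r=2$. The leading term of $f_*$ at $H$ is a constant times $u^n\omega_2^{n-\kappa}$. Its invariance means that $(a/d)^n=d^{-\kappa}$ on $S_H$. The character $d^{-\kappa}$ has order $s_H/\kappa=m_H/\varepsilon_H$, so $\gcd(n,m_H)=\varepsilon_H$. A local parameter of $X_\Gamma$ at the cusp has order $m_H$ in $u$. Hence $v_H^\Gamma$ takes the value one on the fraction field of $R$.

Suppose $r\geq 3$. Let $L_1$ be the image of $L$ under the first coordinate. Choose an ideal $N\neq A$ such that $\Gamma'=\Gamma_L(N)$ lies in $\Gamma$ and $N^{-1}L_1$ is principal. Choose $x\in N^{-1}L$ whose first coordinate $x_1$ generates $N^{-1}L_1$. Then $\Gamma'\cap T_H$ corresponds to $x_1^{-1}L'$. In the expansion
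$$
E_{x+L}(\omega)=\sum_{y\in(x+L)/L'}\exp_{L'\omega'}(y\omega)^{-1}
$$
the term of $y$ has order $|y_1/x_1|^{r-1}$ \cite[Proposition 13.10]{BBP18}. The quotient $y_1/x_1$ runs through $1+N$, which contains only one unit. Thus $E_{x+L}$ has order one, and $v_H^{\Gamma'}$ is normalized.

Let $\gamma\in\Gamma$ lie in the inertia group of the prime $\fp_H$ of $M_*(\Gamma')$, so that $\Phi_H(f|\gamma)=\Phi_H(f)$ for all $f\in M_*(\Gamma')$. Apply this to $f=E_{y+L}$ with $y\in N^{-1}L'\setminus L'$. By Theorem \ref{th:BBP} (2) we get $y\gamma\equiv y\bmod L$. Thus $\gamma$ is the identity on $N^{-1}L'/L'$, and it acts on the quotient of $N^{-1}L/L$ by this submodule through $\det\gamma\in\Fq^\times$. Since $L'$ is a direct summand of $L$, it follows that $\gamma$ is congruent modulo $\Gamma'$ to an element of $\Gamma_L\cap D_H$. This element lies in $\Gamma$.

The ramification index of a prime is at most the order of its inertia group \cite[Ch.~I, \S7]{Ser79}. Here it is therefore at most $[\Gamma\cap D_H:\Gamma'\cap D_H]$. By \eqref{eq:index}, the multiple in question is at most one.

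(2) Let $\mathfrak q\ni f$ be a prime of height one that differs from the finitely many $\fp_H$. Choose a homogeneous element $f'\notin\mathfrak q$ lying in all $\fp_H$. For large $n$ the quotient $(f')^n/f$ is a modular form. Then $(f')^n\in fR\subset\mathfrak q$, a contradiction.
\end{proof}

\section{Necessary conditions for unique factorization}\label{sec:necessary}

In a factorial algebra $M_*(\Gamma)$, every homogeneous prime of height one is generated by a modular form of positive weight. We first use this to determine the coefficient ring.

\begin{proposition}\label{prop:base}
If $M_*(\Gamma)$ is factorial, then either $A=\Fq[t]$, or $r=2$ and $(g_F,\delta)=(0,2)$.
\end{proposition}

\begin{proof}
Let $\Gamma<\Gamma_L$ and put $m=(|a|^r-1)|\zeta_A(1-r)|$. By \eqref{eq:Theta}, Theorem \ref{th:Gekeler} and Lemma \ref{lem:boundary}, the divisor of $\Theta$ on $\Spec M_*(\Gamma_L)$ is $m$ times a sum of $h_A$ distinct prime divisors. The pullback of the $i$-th one to $\Spec M_*(\Gamma)$ is the divisor of a modular form $Q_i$ of weight $w_i\geq 1$. So $\Theta$ is a constant multiple of $\prod_iQ_i^m$, and comparing weights gives
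$$
h_A/|\zeta_A(1-r)|=w_1+\dots+w_{h_A}.
$$
The left side is therefore an integer, and $|\zeta_A(1-r)|\leq 1$.

Since $\zeta_F(r)>1$, formula \eqref{eq:zeta} now excludes $g_F\geq 1$. For $g_F=0$ we have $h_A=\delta$ and
$$
|\zeta_A(1-r)|=\frac{1+x+\dots+x^{\delta-1}}{qx-1},\qquad x=q^{r-1}.
$$
This exceeds one if $\delta\geq 3$. If $\delta=2$, the integrality condition says that $x+1$ divides $2(qx-1)$, and hence $2(q+1)$. For $r\geq 3$ we have $x+1>q+1$, so $x=2q+1$, which is impossible. If $\delta=1$, then $A$ is a polynomial ring.
\end{proof}

\begin{proposition}\label{prop:width}
Let $A=\Fq[t]$, let $M_*(\Gamma)$ be factorial, and let $L$ be any $\Gamma$-stable lattice.
\begin{enumerate}
\item Every hyperplane $H$ satisfies $b_H(L)<q^r$.
\item Some hyperplane $H$ satisfies $b_H(L)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{th:Gekeler} we have $v_H^{\Gamma_L}(\Delta_t^L)=1$ for all $H$. Let $w_H$ be the weight of a generator of $\fp_H\subset M_*(\Gamma)$. Lemma \ref{lem:boundary} and \eqref{eq:index} give the prime factorization of $\Delta_t^L$ in $M_*(\Gamma)$, and its weights satisfy
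$$
q^r-1=\sum_{\fp_H}[\Gamma_L\cap D_H:\Gamma\cap D_H]\,w_H .
$$
The sum runs over the distinct primes $\fp_H$. The term of $\fp_H$ is a positive multiple of $b_H(L)$, which proves (1). At least one term is prime to $p$, which proves (2).
\end{proof}

We shall also need an elementary and well-known fact about diagonal groups.

\begin{lemma}\label{lem:torus}
Let $S<(\Fq^\times)^\ell$ act on a polynomial ring over $\CC$, with $(c_1,\dots,c_\ell)$ multiplying the variable $y_i$ by $c_i^{-1}$ for $1\leq i\leq\ell$ and fixing all other variables. If the ring of invariants is factorial, then $S=\mu_{e_1}\times\dots\times\mu_{e_\ell}$ for some $e_i\mid q-1$.
\end{lemma}

\begin{proof}
Let $e_i\geq 1$ be minimal such that $y_i^{e_i}$ is invariant. Then $y_i^{e_i}$ is irreducible, hence prime, in the ring of invariants. The $(q-1)$-th power of an invariant monomial $\prod_i y_i^{n_i}$ is a product of these primes. So the monomial itself is such a product, and $e_i\mid n_i$ for all $i$. Thus $S$ and $\prod_i\mu_{e_i}$ are annihilated by the same characters of $(\Fq^\times)^\ell$.
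\end{proof}

\section{Classification of congruence subgroups over $\Fq[t]$}\label{sec:congruence}

In this section $A=\Fq[t]$ and $r\geq 2$. We first construct generators for the groups $\Gamma(\br;\be)$.

For $0\leq i\leq\ell$ let $L_i\subset A^r$ consist of the vectors whose first $r_1+\dots+r_i$ coordinates are divisible by $t$. Then $\Gamma_0(\br)$ is the stabilizer of the chain $L_0\supset L_1\supset\dots\supset L_\ell=tL_0$, and $\chi_i$ is its determinant on $V_i=L_{i-1}/L_i$. Define
$$
\psi_i(X)=X\prod_{0\neq x\in V_i}(1-E_{x+L_i}X)=X+\sum_{j=1}^{r_i}g_{ij}X^{q^j}.
$$
The coefficient $g_{ij}$ is a modular form of weight $q^j-1$ for $\Gamma_0(\br)$. For a basis $x_1,\dots,x_{r_i}$ of $V_i$ put
$$
h_i=\det\Bigl(\exp_{L_i\omega}(x_a\omega)^{q^{b-1}}\Bigr)_{1\leq a,b\leq r_i}^{-1}.
$$
By Moore's determinant formula, $h_i$ is the product of the $E_{x+L_i}$ over representatives $x$ of the lines in $V_i$. So $h_i$ is a modular form of weight $(q^{r_i}-1)/(q-1)$ with $h_i^{q-1}=\pm g_{ir_i}$. For $\gamma\in\Gamma_0(\br)$ we have $h_i|\gamma=\chi_i(\gamma)^{-1}h_i$.

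\begin{proposition}\label{prop:generators}
The algebra $M_*(\Gamma(\br;\be))$ is freely generated by the forms $g_{ij}$ with $j<r_i$ and the forms $h_i^{e_i}$.
\end{proposition}

\begin{proof}
Let $R=M_*(\Gamma(\br;\be))$, and let $R'\subset R$ be the subalgebra generated by these $r$ forms. It contains all the $g_{ij}$. From $\exp_{L_{i-1}\omega}=\psi_i\circ\exp_{L_i\omega}$ we obtain
$$
\varphi_t^{L_\ell}=t\cdot\psi_1\circ\dots\circ\psi_\ell .
$$
So $R'$ contains $R_0=M_*(\GL_r(A))$, by Theorem \ref{th:BBP} (3). Hence $R$ is finite over $R'$, and the $r$ forms are algebraically independent.

The degree of a finite extension of graded polynomial rings is the ratio of the products of the weights. With $N_n=\prod_{j=1}^n(q^j-1)$, the degree of $R'$ over $R_0$ is therefore
$$
\frac{N_r}{N_{r_1}\cdots N_{r_\ell}}\prod_{i=1}^\ell\frac{q-1}{e_i}=[\GL_r(A):\Gamma(\br;\be)].
$$
The degree of $R$ over $R_0$ is at most this index. So $R$ and $R'$ have the same fraction field, and $R=R'$ because $R'$ is normal.
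\end{proof}

For the converse we use the two parts of Proposition \ref{prop:width} in turn.

\begin{lemma}\label{lem:oneprime}
Let $M_*(\Gamma)$ be factorial and let $L$ be a $\Gamma$-stable lattice. There is at most one monic prime $\pi\in A$ for which the $(A/\pi)[\Gamma]$-module $L/\pi L$ is reducible, and such a prime has degree one.
\end{lemma}

\begin{proof}
Consider a $\Gamma$-stable lattice $L'\subset L$ with elementary divisors $1=d_1\mid d_2\mid\dots\mid d_r$, say $L=\bigoplus Ax_i$ and $L'=\bigoplus Ad_ix_i$.

Let $H$ be spanned by $x_2,\dots,x_r$. The transvection $x_1\mapsto x_1+y$ with $y\in H$ preserves $L$ if and only if $y\in L$, and it preserves $L'$ if and only if $y\in L'$. Hence $b_H(L)\geq\prod_{i=1}^r|d_i|$.

Let $H'$ be spanned by $x_1,\dots,x_{r-1}$. The transvection $x_r\mapsto x_r+y$ with $y\in H'$ preserves $L'$ if and only if $d_ry\in L'$, and it preserves $L$ if and only if $y\in L$. Hence $b_{H'}(L')\geq\prod_{i=1}^r|d_r/d_i|$.

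Multiplying these inequalities and using Proposition \ref{prop:width} (1), we get $|d_r|^r<q^{2r}$. So $\deg d_r\leq 1$.

Now suppose that $L/\pi_jL$ is reducible for distinct primes $\pi_1,\dots,\pi_n$. For each $j$ choose a $\Gamma$-stable lattice strictly between $\pi_jL$ and $L$. Their intersection has $d_1=1$ and $d_r=\pi_1\cdots\pi_n$, and the lemma follows.
\end{proof}

Let $\hat A=\prod_\pi A_\pi$ be the profinite completion of $A$. We regard $\GL(L\otimes A_\pi)$ as a factor of $\GL(L\otimes\hat A)$.

\begin{lemma}\label{lem:generation}
Let $M_*(\Gamma)$ be factorial, let $L$ be a $\Gamma$-stable lattice, and let $K$ be the closure of $\Gamma$ in $\GL(L\otimes\hat A)$. Let $\pi$ be any prime, and let $L=L_0\supsetneq L_1\supsetneq\dots\supsetneq L_\ell=\pi L$ be a chain of $\Gamma$-stable lattices with irreducible quotients $V_i=L_{i-1}/L_i$. Then $K$ contains every element of $\SL(L\otimes A_\pi)$ that preserves the chain and has determinant one on each $V_i$.
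\end{lemma}

\begin{proof}
Put $k=A/\pi$. Extend the chain by $L_{i+\ell}=\pi L_i$, and identify $V_{i+\ell}$ with $V_i$ by means of $\pi$.

\emph{Step 1: transvections.} Let $\mathcal L_i$ be the set of surjective $A$-linear maps $\lambda:L_{i-1}\to A$ such that $\Gamma$ contains
$$
\tau_{\lambda,y}:x\mapsto x+\lambda(x)y\qquad\text{for all }y\in\ker\lambda.
$$
This set is $\Gamma$-stable, and it is non-empty by Proposition \ref{prop:width} (2) applied to $L_{i-1}$. Since $A$ is dense in $\hat A$, the group $K$ contains the elements $\tau_{\lambda,y}\in\SL(L\otimes A_\pi)$ with $\lambda\in\mathcal L_i$ and $y\in\ker\lambda\otimes A_\pi$. Let $G<K$ be the closed subgroup that they generate, for all $i$.

Let $\lambda\in\mathcal L_i$. Then $\lambda(L_i)\subset\pi A$. Otherwise the subspace $L_i/\pi L_{i-1}$ of $L_{i-1}/\pi L_{i-1}$, being stable under all $\tau_{\lambda,y}$, would contain the kernel of $\lambda$ modulo $\pi$ and a vector outside it. It would then be the whole space. So $\lambda$ induces a non-zero form $\bar\lambda$ on $V_i$. By irreducibility, the forms $\bar\lambda$ with $\lambda\in\mathcal L_i$ span the dual of $V_i$.

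Choose $x_0\in L_{i-1}$ with $\lambda(x_0)=1$. If $x\in L_{i-1}$ and $\lambda(x)\in\pi A$, then $x-\lambda(x)x_0$ lies in $\ker\lambda$ and is congruent to $x$ modulo $\pi L_{i-1}$. After multiplying by powers of $\pi$, this shows for all $n\geq 0$ that
\begin{equation}\label{eq:image}
\text{the image of }\ker\lambda\cap L_{i+n-1}\text{ in }V_{i+n}\text{ is }
\begin{cases}V_{i+n}&\text{if }\ell\nmid n,\\ \ker\bar\lambda&\text{if }\ell\mid n.\end{cases}
\end{equation}

\emph{Step 2: the action on the quotients.} Since $\lambda(L_i)\subset\pi A$, the element $\tau_{\lambda,y}$ acts trivially on $V_j$ for $j\not\equiv i\bmod\ell$. Choose a basis of the dual of $V_i$ among the $\bar\lambda$. By \eqref{eq:image} with $n=0$, the $\tau_{\lambda,y}$ induce all elementary matrices on $V_i$ for this basis. So $G$ maps onto $\prod_{i=1}^\ell\SL(V_i)$.

\emph{Step 3: the kernel.} For $n\geq 1$ let $U^n$ be the group of $g\in\SL(L\otimes A_\pi)$ such that $g-1$ maps $L_j\otimes A_\pi$ into $L_{j+n}\otimes A_\pi$ for all $j$. It remains to show that $U^1\subset G$. As $G$ is closed, it suffices to show that $G\cap U^n$ maps onto $U^n/U^{n+1}$ for every $n$.

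The map $g\mapsto g-1$ embeds $U^n/U^{n+1}$ into the additive group $\bigoplus_{i=1}^\ell\Hom_k(V_i,V_{i+n})$. Let $W_n$ be the image of $G\cap U^n$. For $\lambda\in\mathcal L_i$ and $y\in\ker\lambda\cap L_{i+n-1}$, the element $\tau_{\lambda,y}$ lies in $U^n$ and has image $\bar\lambda\otimes\bar y\in\Hom_k(V_i,V_{i+n})$. If $\ell\nmid n$, then \eqref{eq:image} shows that $W_n$ is the whole direct sum.

Now let $\ell\mid n$. Because the determinant is one, the image of $U^n$ consists of tuples in $\bigoplus_i\End_k(V_i)$ whose traces add up to zero. By \eqref{eq:image} and Step 2, the group $W_n$ contains $\bar\lambda\otimes\ker\bar\lambda$ and its conjugates under $\SL(V_i)$. These include all nilpotent endomorphisms of $V_i$ of rank one, which additively generate the endomorphisms of trace zero. This settles the case $\ell=1$.

If $\ell\geq 2$, then $\ell$ divides neither $1$ nor $n-1$. So any $\alpha\in\Hom_k(V_i,V_{i+1})$ comes from $G\cap U^1$, and any $\beta\in\Hom_k(V_{i+1},V_{i+n})$ comes from $G\cap U^{n-1}$. The commutator of the two elements lies in $G\cap U^n$ and has image $\pm(\alpha\beta-\beta\alpha)$. This image has components only in $\End_k(V_i)$ and $\End_k(V_{i+1})$. Their traces are $c$ and $-c$, where $c\in k$ can be chosen freely. Hence $W_n$ contains every tuple of total trace zero.
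\end{proof}

\begin{theorem}\label{th:congruence}
Let $A$ be a polynomial ring over $\Fq$ and let $\Gamma<\GL_r(F)$ be a congruence subgroup. If $M_*(\Gamma)$ is factorial, then, for a suitable generator $t$ of $A$, the group $\Gamma$ is conjugate to some $\Gamma(\br;\be)$.
\end{theorem}

\begin{proof}
Let $L$ be a $\Gamma$-stable lattice. By Lemma \ref{lem:oneprime} we can choose $t$ so that $L/\pi L$ is irreducible for every prime $\pi$ not dividing $t$. Choose a basis of $L$ adapted to a composition series of $L/tL$, with factors of dimensions $r_1,\dots,r_\ell$. Then $\Gamma<\Gamma_0(\br)$.

Put $\Gamma^1=\Gamma(\br;(1,\dots,1))$, which is a subgroup of $\SL_r(A)$. By Lemma \ref{lem:generation}, the closure $K$ of $\Gamma$ contains $\SL_r(A_\pi)$ for every $\pi\nmid t$, and it contains the image of $\Gamma^1$ in the factor $\SL_r(A_t)$. Since $K$ is closed, $\Gamma^1\subset K$. Since $\Gamma$ is a congruence subgroup, $\Gamma=K\cap\GL_r(A)$. Thus $\Gamma^1<\Gamma<\Gamma_0(\br)$.

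Let $S$ be the image of $\Gamma$ under $(\chi_1,\dots,\chi_\ell)$. Then $M_*(\Gamma)=M_*(\Gamma^1)^S$. By Proposition \ref{prop:generators}, the algebra $M_*(\Gamma^1)$ is a polynomial ring on which $S$ acts as in Lemma \ref{lem:torus}, with $y_i=h_i$. So $S=\prod_i\mu_{e_i}$, which means that $\Gamma=\Gamma(\br;\be)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth1}]
Clearly (1) implies (2). Since $r\geq 3$, the group $\Gamma$ is a congruence subgroup, so (2) implies (3) by Proposition \ref{prop:base} and Theorem \ref{th:congruence}. Proposition \ref{prop:generators} shows that (3) implies (1) and gives the weights.
\end{proof}

\section{Classification in rank two}\label{sec:ranktwo}

In this section $r=2$, and we use the notation of \S\ref{sub:curves}. We have $|\zeta_A(-1)|=1/(q^2-1)$ for $A=\Fq[t]$ and $|\zeta_A(-1)|=1/(q-1)$ for $(g_F,\delta)=(0,2)$. In the second case $\Pic(A)$ has order two and is generated by any prime $\fp$ of degree one. So every lattice is isomorphic to $A^2$ or to $\fp\oplus A$.

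\subsection{The groups with free algebras}

For $(g_F,\delta)=(0,2)$, the vanishing of the genus in the next lemma is already in \cite{Gek86}. The moduli space of Drinfeld modules for this ring is also the subject of the preprint \cite{Pre26}.

\begin{lemma}\label{lem:degreetwo}
Let $(g_F,\delta)=(0,2)$ and let $L$ be any lattice. Then $m_x=1$ for all $x\in\Omega$ and all arithmetic subgroups of $\Gamma_L$. Moreover $M_*(\Gamma_L)=\CC[Q_1,Q_2]$, where $Q_1$ and $Q_2$ have weight $q-1$ and their divisors are the two cusps of $\Gamma_L$.
\end{lemma}

\begin{proof}
An element of $\Gamma_L$ fixing a point of $\Omega$ has finite order, so its eigenvalues lie in $\mathbb F_{q^2}\subset F_\infty$. It has an eigenvector in $\Psi^2$, so it is scalar.

The group $\Gamma_L$ has $h_A=2$ cusps. At each of them $S_H=(\Fq^\times)^2$, so $\varepsilon_H=m_H=\kappa=q-1$. As $\vol(\Gamma_L)=1/(q-1)$, formula \eqref{eq:genus} gives genus zero. The divisor $D$ in \eqref{eq:section} is integral of degree one, and the lemma follows.
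\end{proof}

The families (b) and (d) can be treated together. Consider the following two situations.
\begin{enumerate}
\item[(I)] $A=\Fq[t]$, $L=A^2$, $\Lambda^+=A$, and $\Lambda^-$ is an additive complement of $\Fq$ in $A$.
\item[(II)] $(g_F,\delta)=(0,2)$, $L=\fp\oplus A$, $\Lambda^+=\fp^{-1}$ and $\Lambda^-=\fp$.
\end{enumerate}
In both cases let $\Gamma^u=\langle U^+(\Lambda^+),U^-(\Lambda^-)\rangle<\Gamma_L$. We put $H^+=\{x_1=0\}$ and $H^-=\{x_2=0\}$.

\begin{lemma}\label{lem:tree}
The index $[\Gamma_L:\Gamma^u]$ is $(q-1)(q^2-1)$ in case \textup{(I)} and $(q-1)^2$ in case \textup{(II)}. Let $S<(\Fq^\times)^2$ be a group of diagonal matrices normalizing $U^-(\Lambda^-)$. Then $S\cap\Gamma^u=1$. The algebra $M_*(\Gamma^uS)$ is factorial if and only if $S=\mu_{e_1}\times\mu_{e_2}$ for some $e_1,e_2$, and it is then freely generated by forms of weights $e_1$ and $e_2$.
\end{lemma}

\begin{proof}
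Let $\cO_\infty\subset F_\infty$ be the valuation ring and $\varpi$ a uniformizer. We have
\begin{equation}\label{eq:split}
F_\infty=\Lambda^+\oplus\varpi\cO_\infty=\Lambda^-\oplus\cO_\infty.
\end{equation}
This is clear in case (I). In case (II) it says that a line bundle of degree $-1$ on $\PP^1$ has no cohomology.

We use the Bruhat--Tits tree $\mathcal T$ of $\GL_2(F_\infty)$ as in \cite[Ch.~II]{Ser80}. Let $\xi_n$, $n\in\ZZ$, be the vertex given by $\varpi^n\cO_\infty\oplus\cO_\infty$. It is fixed by the finite $p$-group
$$
G_n=U^+(\Lambda^+\cap\varpi^{-n}\cO_\infty)\quad(n\geq 0),\qquad G_n=U^-(\Lambda^-\cap\varpi^{n}\cO_\infty)\quad(n<0).
$$
By \eqref{eq:split}, for $n\geq 0$ the group $G_n$ fixes $\xi_{n+1}$ and permutes the other neighbours of $\xi_n$ transitively. The stabilizer of $\xi_{n-1}$ in $G_n$ is $G_{n-1}$ if $n>0$ and is trivial if $n=0$. The symmetric statements hold for $n<0$.

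Form the graph of groups on the line $(\xi_n)$ with vertex groups $G_n$ and edge groups $G_n\cap G_{n+1}$. Its fundamental group is $U^+(\Lambda^+)*U^-(\Lambda^-)$. By the above, its Bass--Serre tree maps to $\mathcal T$ locally bijectively, hence isomorphically. Therefore every vertex of $\mathcal T$ is $\Gamma^u$-equivalent to exactly one $\xi_n$, and the stabilizer of $\xi_n$ in $\Gamma^u$ is $G_n$. In particular all torsion in $\Gamma^u$ has $p$-power order, so $S\cap\Gamma^u=1$. Also the two ends of the line, which correspond to $H^+$ and $H^-$, are inequivalent.

The $\Gamma_L$-orbits of vertices correspond to the vector bundles on $\PP^1$ extending $L$, up to isomorphism and twists by $\cO(\delta)$ \cite[II.2.1]{Ser80}. The vertex $\xi_n$ gives $\cO(-n)\oplus\cO$ in case (I) and $\cO(-1-2n)\oplus\cO$ in case (II). So $\xi_0$ is $\Gamma_L$-equivalent to no other $\xi_n$, and $\Gamma^u$ is transitive on its $\Gamma_L$-orbit. The index $[\Gamma_L:\Gamma^u]$ is thus the index of $G_0$ in the automorphism group of the bundle of $\xi_0$. This is $|\GL_2(\Fq)|/q$ in case (I) and $(q-1)^2q^2/q^2$ in case (II), as claimed.

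For $\Gamma^u$ the numbers $\kappa$, $m_x$ and $m_H$ are all one, and $\vol(\Gamma^u)=1$ by \eqref{eq:vol}. If $\nu\geq 2$ is the number of cusps, then \eqref{eq:genus} reads $2g(X_{\Gamma^u})-2=2-2\nu$. So $\nu=2$ and the genus is zero. By \eqref{eq:section} we get $M_*(\Gamma^u)=\CC[y_1,y_2]$, where $y_1$ and $y_2$ have weight one and vanish only at $H^+$ and $H^-$ respectively.

An element $\diag(a,d)\in S$ normalizes $\Gamma^u$ and fixes both cusps, so it multiplies $y_1$ and $y_2$ by scalars. The constant term of $y_1$ at $H^-$ is a non-zero multiple of $\omega_1^{-1}$, and that of $y_2$ at $H^+$ is a non-zero multiple of $\omega_2^{-1}$. So the scalars are $a^{-1}$ and $d^{-1}$. We conclude by Lemma \ref{lem:torus}.
\end{proof}

\subsection{Completeness of the list}

\begin{lemma}\label{lem:numerical}
If $M_*(\Gamma)$ is factorial, then $X_\Gamma$ has genus zero, and $1/\vol(\Gamma)$ is an integer divisible by $s_H$ for every line $H$.
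\end{lemma}

\begin{proof}
The prime of a point of $X_\Gamma$ is generated by a modular form whose divisor is supported at that point. For a point outside the support of $D$ the multiplicity is one, so the form has weight $1/\vol(\Gamma)$. The quotient of the forms for two such points is a function of degree one, so the genus is zero.

At a cusp $H$ the multiplicity is $\varepsilon_H/m_H=\kappa/s_H$ by Lemma \ref{lem:boundary}. If $w_H$ is the weight of the generator, then $w_H\vol(\Gamma)=\kappa/s_H$. Thus $1/\vol(\Gamma)=s_H\cdot w_H/\kappa$, and $\kappa$ divides $w_H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth2}]
The listed groups have free algebras with the stated weights, by Proposition \ref{prop:generators} and Lemmas \ref{lem:degreetwo} and \ref{lem:tree}. Conversely, let $M_*(\Gamma)$ be factorial. By Proposition \ref{prop:base} there are two cases.

\emph{Case 1: $A=\Fq[t]$.} By Proposition \ref{prop:width} (2) we may assume after conjugation that $U^+(A)<\Gamma<\GL_2(A)$. Let $G=\GL_2(\Fq)$. If $\Gamma\cap G$ is not upper triangular, it contains $U^+(\Fq)$ and another conjugate of it, hence $\SL_2(\Fq)$. Then $\Gamma$ contains $U^+(A)$ and $U^-(A)$, which generate $\SL_2(A)$. This is family (a).

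Otherwise $\Gamma\cap G=S\,U^+(\Fq)$, where $S$ is the group of diagonal matrices in $\Gamma$. We have $S_{H^+}=S$. The orders of the two coordinate characters of $S$ divide $s_{H^-}$ and $s_{H^+}$. By Lemma \ref{lem:numerical}, the exponent of $S$ divides $1/\vol(\Gamma)$. Hence so does the order $|S|/\kappa$ of the character $a/d$.

Put $n=[\GL_2(A):\Gamma]$. Formula \eqref{eq:vol} gives $1/\vol(\Gamma)=(q-1)(q^2-1)/(n\kappa)$. Therefore
$$
n\leq\frac{(q-1)(q^2-1)}{|S|}=[G:\Gamma\cap G]\leq n .
$$
So equality holds and $\GL_2(A)=G\Gamma$. Every line in $F^2$ is then $\Gamma$-equivalent to a line defined over $\Fq$, and hence to $H^+$ or $H^-$.

Write $\Gamma\cap U^-(A)=U^-(\Lambda)$ and $b=[A:\Lambda]$. Since $\Lambda\cap\Fq=0$, we have $b\geq q$. So $H^+$ and $H^-$ have different widths and are inequivalent. The index $n$ is the sum, over the cusps of $\Gamma$, of the indices of their stabilizers in the corresponding stabilizers in $\GL_2(A)$. This gives
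$$
\frac{(q-1)^2(q+1)}{|S|}=n=\frac{(q-1)^2}{|S|}+\frac{(q-1)^2\,b}{|S_{H^-}|},
$$
that is, $b/|S_{H^-}|=q/|S|$. Comparing powers of $p$, we get $b=q$, and so $A=\Fq\oplus\Lambda$.

We are now in situation (I) with $\Lambda^-=\Lambda$. By Lemma \ref{lem:tree}, the subgroup $\Gamma^uS$ of $\Gamma$ has index $n$ in $\GL_2(A)$. So $\Gamma=\Gamma^uS$, and the same lemma gives $S=\mu_{e_1}\times\mu_{e_2}$. This is family (b).

\emph{Case 2: $(g_F,\delta)=(0,2)$.} We may assume that $\Gamma<\Gamma_L$ with $L=A^2$ or $L=\fp\oplus A$. Write $b_H=b_H(L)$. The covering $X_\Gamma\to X_{\Gamma_L}$ has degree $(q-1)\vol(\Gamma)$, and its ramification index at the cusp $H$ is $(q-1)b_H/m_H$. So for each of the two cusps $c$ of $\Gamma_L$ we have
\begin{equation}\label{eq:fibre}
\sum_{H\text{ over }c}\frac{b_H}{m_H}=\vol(\Gamma).
\end{equation}
By Lemma \ref{lem:numerical}, the right side is the reciprocal of an integer. Hence $b_H\leq m_H$ for all $H$. Moreover the $m_H$ are prime to $p$, so the $b_H$ over $c$ cannot all be divisible by $p$. Thus over each $c$ there is a cusp of width one.

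Let $\nu$ be the number of cusps of $\Gamma$. The genus is zero and all $m_x$ are one, so \eqref{eq:genus} and \eqref{eq:fibre} give
$$
\nu-2=\sum_{\text{cusps }H}\frac{b_H-1}{m_H}.
$$
Each of the $\nu$ terms on the right is less than one, and at least two of them vanish. This forces $\nu=2$. So all widths are one, and $\Gamma$ contains every transvection of $\Gamma_L$.

Let $L=\fp\oplus A$. Then $\Gamma$ contains the group $\Gamma^u$ of situation (II). By Lemma \ref{lem:tree} we have $\Gamma_L=\Gamma^u\rtimes(\Fq^\times)^2$, so $\Gamma=\Gamma^uS$ with $S=\mu_{e_1}\times\mu_{e_2}$. This is family (d).

Finally let $L=A^2$. Let $Q$ be one of the forms $Q_1,Q_2$ of Lemma \ref{lem:degreetwo}, and let $H$ be any line at which it vanishes. Only one cusp of $\Gamma$ lies over the zero of $Q$. So $Q=P^m$ for some $P\in M_*(\Gamma)$, where $m=[\Gamma_L\cap D_H:\Gamma\cap D_H]$. The group $\Gamma_L$ acts on $P$ through a character.

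Since $A^2\cong\fp\oplus\fp$, each of the two cusps of $\Gamma_L$ contains two lines $H_1,H_2$ with $L=(L\cap H_1)\oplus(L\cap H_2)$. Choose such lines in the cusp where $Q$ does not vanish. An element of $\Gamma_L\cap D_{H_i}$ preserves the non-zero constant term of $P$ at $H_i$, so it fixes $P$. Every scalar in $\Fq^\times$ is the product of an element of $\Gamma_L\cap D_{H_1}$ and an element of $\Gamma_L\cap D_{H_2}$. So $q-1$ divides the weight $(q-1)/m$ of $P$, and $m=1$.

We have shown that $\Gamma$ contains $\Gamma_L\cap D_H$ for every line $H$. In particular $\Gamma$ contains $\Fq^\times$, and $m_H=q-1$ for all $H$. Now \eqref{eq:fibre} gives $\vol(\Gamma)=1/(q-1)$, and \eqref{eq:vol} gives $\Gamma=\Gamma_L$. This is family (c).
\end{proof}

\begin{remark}
For every group in Theorems \ref{mth1} and \ref{mth2}, the Satake compactification is the weighted projective space with the listed weights. The converse fails: the principal congruence subgroup $\Gamma(t)<\GL_2(\Fq[t])$ has genus zero and is not in the list. We do not classify the compactifications that are only abstractly isomorphic to a weighted projective space.
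\end{remark}

\end{document}
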